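\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Inf}[1]{\mathrm{inf}^{#1}}
\newcommand{\Sup}[1]{\mathrm{sup}^{#1}}
\newcommand{\dS}{\mathrm{d}\text{-}\Sigma}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\bD}{\boldsymbol{\Delta}^0}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\tp}{tp}

\title{Scott Rank and Scott Complexity in Separable Metric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

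\begin{document}

\begin{abstract}
For every countable ordinal $\alpha\geq1$, a separable metric structure has a $\Sup{\alpha+1}$ Scott sentence exactly when the closures of its automorphism orbits are $\Inf\alpha$-definable. This completes a theorem of Bejarano and extends Montalb\'an's robustness theorem, including its Borel and categoricity forms, to metric structures. We also determine all possible Scott complexities, finding exactly one that does not occur for countable structures, and show that the version of Montalb\'an's theorem with parameters fails in both directions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Scott \cite{Scott}, every countable structure is the only countable model of some sentence of $\mathcal L_{\omega_1,\omega}$. Montalb\'an \cite{Mon} showed that the complexity of this sentence can be read off in several other ways. A countable structure has a $\Pi_{\alpha+1}$ Scott sentence if and only if its automorphism orbits are $\Sigma_\alpha$-definable, if and only if its set of copies is $\bP_{\alpha+1}$, if and only if it is uniformly $\bD_\alpha$-categorical. The least such $\alpha$ is its Scott rank.

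Scott sentences for separable metric structures were constructed by Ben Yaacov, Doucha, Nies and Tsankov \cite{BDNT}. Bejarano \cite{Bej} proved that orbit closures are definable, and defined the rank $\SR^\Omega(A)$, relative to a universal weak modulus $\Omega$, by the complexity of their definitions. He showed that $\SR^\Omega(A)\leq\alpha$ yields a $\Sup{\alpha+1}$ Scott predicate. In the other direction, he obtained $\SR^\Omega(A)\leq\alpha$ only for limit $\alpha$, and only from a $\Sup\alpha$ Scott predicate. The other closely related result is due to Hallb\"ack, Malicki and Tsankov \cite{HMT}: an isomorphism class is $G_\delta$ in the topology of a fragment if and only if the structure is atomic for that fragment. Fragments are closed under both quantifiers, so this does not separate consecutive levels. We prove the exact correspondence at every level.

\begin{thmx}[Theorem \ref{robust}]
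Let $A$ be a separable metric structure and $1\leq\alpha<\omega_1$. The following are equivalent:
\begin{enumerate}
\item $\SR^\Omega(A)\leq\alpha$;
\item every automorphism-invariant function on a finite power of $A$ that respects a modulus of continuity is given by an $\Inf\alpha$ formula;
\item the $\Sup\alpha$-type of every tuple of $A$ is supported;
\item $A$ has a $\Sup{\alpha+1}$ Scott sentence;
\item the set of codes of $A$ is $\bP_{\alpha+1}$;
\item $A$ is uniformly $\bD_\alpha$-categorical.
\end{enumerate}
In particular, the rank does not depend on $\Omega$.
\end{thmx}

A finer invariant is the Scott complexity, the least complexity of any Scott sentence. Its possible values for countable structures were determined by Alvir, Greenberg, Harrison-Trainor and Turetsky \cite{AGHT}, completing work of A.~Miller \cite{Mil}. We settle the same question for metric structures.

\begin{thmx}[Theorem \ref{classification}]
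The Scott complexities of separable metric structures are exactly $\Pi_\alpha$ for $\alpha\geq1$, $\dS_\alpha$ for successor $\alpha\geq1$, and $\Sigma_\alpha$ for successor $\alpha\geq2$.
\end{thmx}

This is the list of \cite{AGHT} together with one new value, $\Sigma_2$. A second departure from the discrete theory concerns parameters. A countable structure has a $\Sigma_{\alpha+2}$ Scott sentence if and only if it has rank at most $\alpha$ over a finite tuple \cite{Mon}. For metric structures both implications fail, for every $\alpha$ (Theorem \ref{parameters}).

The obstacle in \cite{Bej} is that the usual distance between types is expressed by formulas of higher complexity than the types themselves. We use a one-sided distance instead. It can be computed without leaving level $\alpha$, because the distance to a set $\{\phi<r\}$ is $\Inf\alpha$ whenever $\phi$ is. It becomes symmetric once types are supported.

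Section 2 sets up the logic and proves this fact about distances. Section 3 contains a type omitting theorem valid at all ordinals, and Section 4 the back-and-forth argument. In Section 5 we define orbits and build Scott sentences. Section 6 proves the robustness theorem, and Section 7 treats Scott complexity and parameters.

\section{Continuous Infinitary Logic}

We use the logic of \cite{Bej,HMT}. Vocabularies are countable and may contain function symbols. Structures are nonempty and complete, and the metric symbol has bound $[0,1]$. Tuples carry the maximum metric, also written $d$, and the distance to the empty set is $1$.

An $n$-ary \emph{modulus} is a continuous, nondecreasing, subadditive function $\Delta:[0,\infty)^n\to[0,\infty)$ with $\Delta(0)=0$. It gives a pseudometric $d_\Delta(\bar x,\bar y)=\Delta(d(x_i,y_i):i<n)$, and a function \emph{respects} $\Delta$ if it is $1$-Lipschitz for $d_\Delta$. Formulas are built from atomic formulas and the constant $1$ using $+$, $\max$, $\min$, rational scalars, the quantifiers $\sup_x$ and $\inf_x$, and countable suprema and infima. A countable family must have a common finite set of free variables, a common bound and a common modulus. We say that a formula respects a modulus when all its interpretations do, and we identify logically equivalent formulas. For atomic $\phi$, we write $\Delta_\phi(t)$ for its modulus evaluated at $(t,\dots,t)$.

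We need only one fact about a universal weak modulus $\Omega$ \cite[Section 2.1]{Bej}: it provides a modulus in each arity, and the resulting metric $d_\Omega$ satisfies $d\leq d_\Omega$. In particular, $d$ and $d_\Omega$ induce the same topology.

\subsection{Quantifier complexity}

Quantifier-free formulas are $\Inf0$ and $\Sup0$. For $\alpha\geq1$, a formula is $\Inf\alpha$ if it has the form $\inf_i\inf_{\bar y_i}\psi_i(\bar x,\bar y_i)$, where each $\psi_i$ is $\Sup\beta$ for some $\beta<\alpha$. The class $\Sup\alpha$ is defined dually, and consists of the negatives of the $\Inf\alpha$ formulas. Both classes contain all formulas of lower levels. By induction, both are closed under $+$, $\max$, $\min$, positive rational scalars and substitution of variables. From now on $1\leq\alpha<\omega_1$.

\begin{definition}
An $n$-ary \emph{property} $U$ assigns to each structure $B$ a set $U^B\subset B^n$. It is $\Sigma_\alpha$ if it is a countable union of properties $\{\phi<r\}$ with $\phi$ an $\Inf\alpha$ formula. It is $\Pi_\alpha$ if its complement is $\Sigma_\alpha$, and $\dS_\alpha$ if it is the intersection of a $\Sigma_\alpha$ and a $\Pi_\alpha$ property. A \emph{statement} is a $0$-ary property. A \emph{$\Sigma_\alpha$ subset} of $A^n$ is a set $U^A$ with $U$ a $\Sigma_\alpha$ property.
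\end{definition}

The following facts are immediate from the definitions. The $\Sigma_\alpha$ properties are closed under countable unions, finite intersections, $\exists$ and substitution of variables. An open condition on the values of finitely many atomic formulas is $\Sigma_1$. Every $\Sigma_\alpha$ property has the form
\begin{equation}\label{normal}
\bigcup_{i<\omega}\exists\bar z_i\,\big(\psi_i(\bar x,\bar z_i)<0\big),\qquad\text{each $\psi_i$ being $\Sup\beta$ for some $\beta<\alpha$.}
\end{equation}
Finally, $\Sigma_\alpha$ subsets of $A^n$ are open and automorphism-invariant. If $A$ is separable, then by the Lindel\"of property an arbitrary union of $\Sigma_\alpha$ subsets is a $\Sigma_\alpha$ subset.

\subsection{Definable predicates}

No common modulus is required in a union of properties. The next lemma shows that we can nevertheless return to formulas at no cost in complexity.

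\begin{lemma}\label{dictionary}
Suppose $F$ assigns to each structure $B$ a function $F^B:B^n\to\mathbb R$, with a bound and a modulus independent of $B$. If $\{F<r\}$ is $\Sigma_\alpha$ for every rational $r$, then $F$ is an $\Inf\alpha$ formula.
\end{lemma}

\begin{proof}
We may assume $0\leq F\leq1$. By uniform continuity, there are positive integers $K_0\leq K_1\leq\cdots$ such that $|F(\bar x)-F(\bar y)|\leq2^{-j}+K_jd(\bar x,\bar y)$ for all $j$, in all structures. Put
\[
\mu_m(t)=\min_{j\leq m}(2^{-j}+K_jt),\qquad\mu(t)=\inf_m\mu_m(t).
\]
The function $\mu$ is concave, nondecreasing and tends to $\mu(0)=0$ at $0$, so it is a modulus. Each $\mu_m$ is subadditive and $K_m$-Lipschitz. Hence $\mu_m(s+t)-\mu_m(s)\leq2^{-j}+K_jt$, by subadditivity when $j\leq m$ and by the Lipschitz bound when $j>m$. Thus every $\mu_m$ respects $\mu$.

For rational $r\in(0,1]$, write $\{F<r\}$ in the form \eqref{normal} with formulas $\psi_{r,i}$. For $k,m<\omega$ let
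\[
\chi_{r,i,k,m}(\bar x)=\inf_{\bar y,\bar z}\min\Big(1,\ r+\mu_m(d(\bar x,\bar y))+\max\big(0,1+k\psi_{r,i}(\bar y,\bar z)\big)\Big).
\]
The formula under the quantifier is $\Sup\beta$ for some $\beta<\alpha$. All the $\chi_{r,i,k,m}$ take values in $[0,1]$ and respect $\mu$ for the maximum metric. So their infimum $\chi$ is an $\Inf\alpha$ formula.

If $\psi_{r,i}(\bar y,\bar z)\geq0$, the expression under the quantifier equals $1$. Otherwise $F(\bar y)<r$, and so $F(\bar x)\leq r+\mu_m(d(\bar x,\bar y))$. Therefore $F\leq\chi\leq1$. Conversely, suppose $F(\bar x)<r\leq1$. Take $\bar y=\bar x$, and take $i,\bar z$ with $\psi_{r,i}(\bar x,\bar z)<0$. Letting $k,m\to\infty$ gives $\chi(\bar x)\leq r$. Hence $\chi=F$.
\end{proof}

For a property $U$, let $\ext U=\{\bar x:d(\bar x,U)>0\}$. For a statement, this is its negation.

\begin{corollary}\label{distance}\leavevmode
\begin{enumerate}[label=(\alph*)]
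\item If $U$ is $\Sigma_\alpha$, then $d(\bar x,U)$ is a $1$-Lipschitz $\Inf\alpha$ formula, and $\ext U$ is $\Sigma_{\alpha+1}$.
\item For $\alpha>1$, the $\Sigma_\alpha$ properties are the countable unions of properties $\exists\bar z\,\ext V$, where $V$ is $\Sigma_\beta$ and $1\leq\beta<\alpha$.
\item A statement is $\Pi_{\alpha+1}$ if and only if it says that each of countably many $\Sigma_\alpha$ properties is metrically dense.
\end{enumerate}
\end{corollary}

\begin{proof}
For $r\leq1$, the property $d(\bar x,U)<r$ is $\exists\bar y\,(\bar y\in U\text{ and }d(\bar x,\bar y)<r)$. So (a) follows from Lemma \ref{dictionary}. For (b), use (a), the form \eqref{normal}, and the identity $\{\psi<0\}=\bigcup_m\ext\{\psi>-2^{-m}\}$, which holds by continuity. Taking complements in (b) gives (c).
\end{proof}

For a class $\Gamma$ of statements, we say that a separable structure $A$ has a \emph{$\Gamma$ Scott sentence} if the separable models of some statement in $\Gamma$ are exactly the copies of $A$. A \emph{$\Sup{\alpha}$ Scott sentence} is a $\Sup\alpha$ sentence $Q\geq0$ that vanishes, among separable structures, exactly on the copies of $A$.

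\begin{remark}\label{conventions}
The $(\Omega,\Sup{\alpha+1})$ Scott predicates of \cite{Bej} have the form $Q=\sup_k\sup_{\bar x}P_k(\bar x)\geq0$, where each $P_k$ is a uniform limit of $\Inf\alpha$ formulas respecting $\Omega$. If $|P-\phi_m|\leq2^{-m}$ for all $m$, then
\begin{equation}\label{limits}
\{P<r\}=\bigcup_m\{\phi_m<r-2^{-m}\}.
\end{equation}
So each $P_k$ is an $\Inf\alpha$ formula by Lemma \ref{dictionary}, and $Q$ is a $\Sup{\alpha+1}$ sentence. For any $\Sup{\alpha+1}$ sentence $Q\geq0$, the statement $Q=0$ is $\Pi_{\alpha+1}$. Finally, by Corollary \ref{distance}, every $\Pi_{\alpha+1}$ statement has the form $\sup_k\sup_{\bar x}d(\bar x,V_k)=0$ with $V_k$ in $\Sigma_\alpha$, and $d(\bar x,V_k)$ respects $\Omega$. Hence having an $(\Omega,\Sup{\alpha+1})$ Scott predicate, a $\Sup{\alpha+1}$ Scott sentence, and a $\Pi_{\alpha+1}$ Scott sentence are equivalent.
\end{remark}

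\section{Model Existence \& Type Omitting}

For the rest of the paper, $A$ is a separable structure.

\subsection{Model existence}

We use a Henkin construction in Baire category form, as in \cite{Eagle,HMT}. The difference is that our set of formulas is not closed under quantifiers.

\begin{definition}
An $n$-ary $\Sigma_\alpha$ property $W$ is \emph{$\alpha$-dense in $A$} if $W^A$ meets every nonempty $\Sigma_\alpha$ subset of $A^n$.
\end{definition}

\begin{theorem}\label{existence}
Let $W_0,W_1,\dots$ be $\Sigma_\alpha$ properties that are $\alpha$-dense in $A$. Then there is a separable structure $B$ in which every $W_k^B$ is metrically dense.
\end{theorem}

\begin{proof}
The \emph{level} of a formula is the least $\beta$ for which it is $\Inf\beta$ or $\Sup\beta$. Write $W_k$ in the form \eqref{normal} with formulas $\psi_{k,i}$. Choose a countable set $\mathcal F$ of formulas of level less than $\alpha$, in the variables $x_0,x_1,\dots$, such that:
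\begin{itemize}
\item $\mathcal F$ contains the quantifier-free formulas and all the $\psi_{k,i}$;
\item $\mathcal F$ is closed under $\phi\mapsto-\phi$ and under substitution of variables;
\item if $\phi\in\mathcal F$ has level $\beta\geq1$ and is $\Inf\beta$, then it has a chosen representation $\inf_i\inf_{\bar y_i}\phi_i$, with all $\phi_i\in\mathcal F$ of level less than $\beta$.
\end{itemize}
For $a\in A^\omega$ let $\tp(a)=(\phi^A(a))_{\phi\in\mathcal F}$. Let $Z$ be the closure of the set of these points in $\mathbb R^{\mathcal F}$. It is compact and metrizable. Consider the open sets of $p\in Z$ given by the following conditions.
\begin{enumerate}[label=(D\arabic*)]
\item Given a term $t$ and $m<\omega$: $p(d(t,x_j))<2^{-m}$ for some $j>m$.
\item Given $\phi(\bar x)$ with a chosen representation and $m<\omega$: $p(\phi_i(\bar x,\bar z))<p(\phi)+2^{-m}$ for some $i$ and some tuple of variables $\bar z$.
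\item Given $k$ and a tuple $\bar x$ of distinct variables of the arity of $W_k$: $p(\psi_{k,i}(\bar x,\bar z))<0$ for some $i$ and some tuple of variables $\bar z$.
\end{enumerate}

Each of these sets is dense. Indeed, a nonempty basic open set $N\subset Z$ is given by finitely many strict inequalities, involving finitely many variables, and it contains some $\tp(a)$. For (D1) and (D2), change $a$ at unused variables so that they name suitable witnesses. For (D3), note that all members of $\mathcal F$ and their negatives are $\Inf\alpha$. So the inequalities defining $N$ form a $\Sigma_\alpha$ property. Its projection to the variables $\bar x$ defines a nonempty $\Sigma_\alpha$ subset, which meets $W_k^A$. We may therefore choose $a$ with $\tp(a)\in N$ that sends $\bar x$ into $W_k^A$, and then name witnesses by unused variables.

By the Baire category theorem, some $p\in Z$ satisfies all these conditions. Write $p=\lim_m\tp(a^m)$, and let $b_j$ be the class of $(a^m_j)_m$ in a nonprincipal metric ultrapower of $A$. Let $B$ be the closure of $\{b_j:j<\omega\}$. Every quantifier-free $\phi$ has the value $p(\phi)$ at $b=(b_j)_j$. So by (D1), $B$ is a substructure and every tail of $b$ is dense in $B$.

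We show by induction on the level that $\phi^B(b)=p(\phi)$ for all $\phi\in\mathcal F$. Since $p(-\phi)=-p(\phi)$, we may assume that $\phi$ has a chosen representation. The inequalities $p(\phi)\leq p(\phi_i(\bar x,\bar z))$ hold throughout $Z$. Using (D2), the induction hypothesis and the density of $b$, in this order, we get
\[
p(\phi)=\inf_{i,\bar z}p(\phi_i(\bar x,\bar z))=\inf_{i,\bar z}\phi_i(\bar x,\bar z)^B(b)=\phi^B(b).
\]
Now (D3) shows that $W_k^B$ contains every tuple from $b$ with distinct indices. These tuples are dense.
\end{proof}

\subsection{Type omitting}

The \emph{$\Sup\alpha$-type} of $\bar a\in A^n$ is the set of conditions $\psi(\bar x)\leq\psi^A(\bar a)$, where $\psi$ is $\Sup\alpha$. We measure how far a tuple is from realizing it by a one-sided version of the Lipschitz formula for the distance between types in \cite[Section 2]{HMT}.

\begin{definition}
For $\bar a,\bar b\in A^n$, let
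\[
\rho_\alpha(\bar a,\bar b)=\sup\{\psi^A(\bar b)-\psi^A(\bar a):\psi\text{ is a $1$-Lipschitz $\Sup\alpha$ formula}\}.
\]
The $\Sup\alpha$-type of $\bar a$ is \emph{supported} if, for every $\e>0$, there is a nonempty $\Sigma_\alpha$ subset of $A^n$ on which $\rho_\alpha(\bar a,\cdot)\leq\e$.
\end{definition}

Clearly $0\leq\rho_\alpha\leq d$ and $\rho_\alpha(\bar a,\bar c)\leq\rho_\alpha(\bar a,\bar b)+\rho_\alpha(\bar b,\bar c)$. Write $\Orb(\bar a)$ for the closure of the automorphism orbit of $\bar a$. Since formulas are invariant under automorphisms,
\begin{equation}\label{easy}
\rho_\alpha(\bar a,\bar b)\leq d(\bar b,\Orb(\bar a)).
\end{equation}

\begin{lemma}\label{rho}
Let $\bar a,\bar b\in A^n$ and $0<\e\leq1$.
\begin{enumerate}[label=(\alph*)]
\item $\rho_\alpha(\bar a,\bar b)=\sup\{d(\bar a,V):V\text{ is a $\Sigma_\alpha$ subset containing }\bar b\}$.
\item $\{\bar x:\rho_\alpha(\bar a,\bar x)>\e\}$ is a $\Sigma_\alpha$ subset at distance at least $\e$ from $\bar a$.
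\item If the $\Sup\alpha$-type of $\bar a$ is supported, then $\bar a$ belongs to a $\Sigma_\alpha$ subset on which $\rho_\alpha(\bar a,\cdot)<\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\geq$, take $\psi=-d(\bar x,V)$, which is $\Sup\alpha$ by Corollary \ref{distance}. For $\leq$, given $\psi$ and $\delta>0$, let $V=\{\psi^A>\psi^A(\bar b)-\delta\}$. Since $\psi$ is $1$-Lipschitz, $\psi^A(\bar b)-\delta\leq\psi^A(\bar a)+d(\bar a,V)$.

(b) By (a), this set is the union of all $\Sigma_\alpha$ subsets $V$ with $d(\bar a,V)>\e$.

(c) Take a nonempty $\Sigma_\alpha$ subset $U$ on which $\rho_\alpha(\bar a,\cdot)\leq\e/3$. By (a), $d(\bar a,U)\leq\e/3$. The set $\{\bar x:d(\bar x,U)<\e/2\}$ is as required.
\end{proof}

\begin{theorem}\label{omit}
Suppose $A$ satisfies a $\Pi_{\alpha+1}$ statement $S$, and let $\bar a_0,\bar a_1,\dots$ be tuples of $A$ whose $\Sup\alpha$-types are not supported. Then some separable model of $S$ omits all of these types.
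\end{theorem}

\begin{proof}
Let $\e_k\in(0,1)$ witness that the type of $\bar a_k$ is not supported. By Lemma \ref{rho}(b), there is a $\Sigma_\alpha$ property $W_k$ with $W_k^A=\{\rho_\alpha(\bar a_k,\cdot)>\e_k\}$. By the choice of $\e_k$, it is $\alpha$-dense in $A$. By Corollary \ref{distance}(c), $S$ says that certain $\Sigma_\alpha$ properties $V_j$ are metrically dense. These are also $\alpha$-dense in $A$, because $\Sigma_\alpha$ subsets are open.

Theorem \ref{existence} gives a separable $B$ in which all the $V_j$ and $W_k$ are metrically dense. So $B$ satisfies $S$. The formula $-d(\bar x,W_k)$ is $\Sup\alpha$, is at most $-\e_k$ at $\bar a_k$, and vanishes identically in $B$. So $B$ omits the type of $\bar a_k$.
\end{proof}

\section{Back and Forth}

We isolate the argument with summable errors that is used to prove the uniqueness of atomic models in continuous logic \cite[Section 12]{BBHU}.

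\begin{definition}
Let $B$ be separable and $A_0\subset A$ dense. A function $r:\bigcup_n(A_0^n\times B^n)\to[0,1]$ is a \emph{back-and-forth function} if the following hold whenever $r(\bar a,\bar b)<t\leq1$ and $\e>0$:
\begin{enumerate}[label=(B\arabic*)]
\item $|\phi^A(\bar a)-\phi^B(\bar b)|\leq\Delta_\phi(t)$ for every atomic $\phi$;
\item for every $c\in A_0$, there are $\bar b',e$ in $B$ with $d(\bar b,\bar b')<t$ and $r(\bar ac,\bar b'e)<\e$;
\item for every $e\in B$, there are $\bar a',c$ in $A_0$ with $d(\bar a,\bar a')<t$ and $r(\bar a'c,\bar be)<\e$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{baf}
If $r$ is a back-and-forth function and $r(\bar a,\bar b)<t\leq1$, then there is an isomorphism $g:A\to B$ with $d(g\bar a,\bar b)<t$.
\end{lemma}

\begin{proof}
Let $n=|\bar a|$. Choose $\e_k>0$ with $r(\bar a,\bar b)<\e_0$ and $\sum_k\e_k<t$. Fix a sequence $(c_k)_{k\text{ even}}$ in $A_0$ and a sequence $(e_k)_{k\text{ odd}}$ in $B$, all of whose tails are dense.

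Starting from $(\bar a,\bar b)$, we build tuples $\bar a^k,\bar b^k$ of length $n+k$ with $r(\bar a^k,\bar b^k)<\e_k$. For even $k$ we apply (B2) to $c_k$, and for odd $k$ we apply (B3) to $e_k$. At step $k$, the existing coordinates stay fixed on one side and move by less than $\e_k$ on the other. Hence the tuples converge coordinatewise to sequences $a^*\in A^\omega$ and $b^*\in B^\omega$.

For even $k$ we have $d(a^*_{n+k},c_k)\leq\sum_{j>k}\e_j$, so $a^*$ is dense. Likewise $b^*$ is dense. By (B1), every atomic formula has the same value at $a^*$ and at $b^*$. So $a^*_i\mapsto b^*_i$ extends to an isomorphism $g$, and
\[
d(g\bar a,\bar b)\leq d(\bar a,a^*|n)+d(b^*|n,\bar b)\leq\sum_k\e_k<t.\qedhere
\]
\end{proof}

\begin{theorem}\label{rho-orbit}
If the $\Sup\alpha$-type of every tuple of $A$ is supported, then $\rho_\alpha(\bar a,\bar b)=d(\bar b,\Orb(\bar a))$ for all tuples $\bar a,\bar b$ of the same length.
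\end{theorem}

\begin{proof}
Write $\rho=\rho_\alpha$. We first show that $\rho$ is symmetric. Suppose $\rho(\bar a,\bar b)<t$, and let $\e\in(0,1]$. By Lemma \ref{rho}(c), $\bar b$ lies in a $\Sigma_\alpha$ subset $U$ on which $\rho(\bar b,\cdot)<\e$. By Lemma \ref{rho}(a), some $\bar u\in U$ has $d(\bar a,\bar u)<t$. Hence
\[
\rho(\bar b,\bar a)\leq\rho(\bar b,\bar u)+d(\bar u,\bar a)<\e+t,
\]
and symmetry follows.

By \eqref{easy} and Lemma \ref{baf}, it now suffices to show that $\rho$ is a back-and-forth function with $A_0=B=A$. Suppose $\rho(\bar a,\bar b)<t$.

For (B1), let $\delta>0$. The set $\{\bar x:|\phi^A(\bar x)-\phi^A(\bar b)|<\delta\}$ is $\Sigma_1$ and contains $\bar b$, so it contains a point within $t$ of $\bar a$. Thus $|\phi^A(\bar a)-\phi^A(\bar b)|\leq\Delta_\phi(t)+\delta$.

For (B2), take a $\Sigma_\alpha$ subset $U\ni\bar ac$ on which $\rho(\bar ac,\cdot)<\e$. Its projection $V=\exists y\,U$ is a $\Sigma_\alpha$ subset containing $\bar a$. So $d(\bar b,V)\leq\rho(\bar b,\bar a)<t$, which gives $\bar b'e\in U$ with $d(\bar b,\bar b')<t$. Condition (B3) follows by symmetry.
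\end{proof}

\section{Definability and Scott Sentences}

\begin{definition}
The structure $A$ is \emph{$\alpha$-atomic} if, for every $n$, every automorphism-invariant open subset of $A^n$ is a $\Sigma_\alpha$ subset.
\end{definition}

In \cite{Bej}, $\SR^\Omega(A)$ is the least $\alpha$ for which condition (c) below holds for some countable dense $A_0$.

\begin{proposition}\label{atomic}
Let $\Omega$ be a universal weak modulus and $A_0\subset A$ dense. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is $\alpha$-atomic;
\item every invariant $F:A^n\to\mathbb R$ that respects a modulus $\Delta$ is the interpretation of an $\Inf\alpha$ formula respecting $\Delta$;
\item for every tuple $\bar a$ from $A_0$, the function $d_\Omega(\bar x,\Orb(\bar a))$ is a uniform limit on $A$ of $\Inf\alpha$ formulas respecting $\Omega$;
\item the $\Sup\alpha$-type of every tuple of $A$ is supported.
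\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\to$(b): The function $F$ is bounded, so we may assume $0\leq F\leq K$. For rational $r>0$, choose a $\Sigma_\alpha$ property $U_r$ with $U_r^A=\{F<r\}$. In each structure $B$, define
\[
G^B(\bar x)=\min\big(K,\ \inf\{r+d_\Delta(\bar x,\bar y):r\in\mathbb Q^{>0},\ \bar y\in U_r^B\}\big).
\]
Then $G$ respects $\Delta$, and $G^A=F$. Each condition $d_\Delta(\bar x,\bar y)<s$ is $\Sigma_1$, so the properties $\{G<s\}$ are $\Sigma_\alpha$. Apply Lemma \ref{dictionary}.

(b)$\to$(c) is immediate.

(c)$\to$(a): By \eqref{limits}, the sets $\{\bar x:d_\Omega(\bar x,\Orb(\bar a))<\e\}$, with $\bar a$ from $A_0$, are $\Sigma_\alpha$ subsets. Every invariant open set is a union of such sets. This step does not use the moduli of the approximating formulas.

(a)$\to$(d): Apply \eqref{easy} on the invariant open set $\{\bar x:d(\bar x,\Orb(\bar a))<\e\}$.

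(d)$\to$(a): Let $G$ be invariant and open, and let $\bar a\in G$. For some $\e>0$, $G$ contains $\{\bar x:d(\bar x,\Orb(\bar a))<\e\}$. By Theorem \ref{rho-orbit} and Lemma \ref{rho}(c), this set contains a $\Sigma_\alpha$ subset containing $\bar a$. So $G$ is a union of $\Sigma_\alpha$ subsets.
\end{proof}

\begin{corollary}\label{rank-exists}
Every separable structure is $\alpha$-atomic for some countable $\alpha$.
\end{corollary}

\begin{proof}
The functions $\rho_\beta$ are nondecreasing in $\beta$. They are $1$-Lipschitz in each argument, so they are determined by their values on a fixed countable set. Hence $\rho_\beta=\rho_{\beta+1}$, in all arities, for some countable $\beta$. For $0<\e\leq1$, the set $\ext\{\rho_\beta(\bar a,\cdot)>\e\}$ is then a $\Sigma_{\beta+1}$ subset containing $\bar a$ on which $\rho_{\beta+1}(\bar a,\cdot)\leq\e$. So all $\Sup{\beta+1}$-types are supported.
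\end{proof}

We write $\SR(A)$ for the least such $\alpha$. By Proposition \ref{atomic}, $\SR(A)=\SR^\Omega(A)$ for every universal $\Omega$. The next implication is the one due to Bejarano; we include a proof in the present terms.

\begin{theorem}\label{sentence}
If $A$ is $\alpha$-atomic, then it has a $\Pi_{\alpha+1}$ Scott sentence.
\end{theorem}

\begin{proof}
Fix a countable dense $A_0\subset A$. For each tuple $\bar a$ from $A_0$, Proposition \ref{atomic} gives a $1$-Lipschitz $\Inf\alpha$ formula $P_{\bar a}$ with $P^A_{\bar a}=d(\cdot,\Orb(\bar a))$. We may truncate it to $[0,1]$, and we take $P_{\langle\rangle}=0$. Let $S$ say the following, for all $\bar a,c$ from $A_0$, all atomic $\phi$ and all rational $t,\e\in(0,1)$: whenever $P_{\bar a}(\bar x)<t$,
\begin{enumerate}[label=(S\arabic*)]
\item $|\phi(\bar x)-\phi^A(\bar a)|\leq\Delta_\phi(t)$;
\item $d\big(\bar x,\{\bar z:\exists y\ P_{\bar ac}(\bar z,y)<\e\}\big)\leq t$;
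\item for all $y$, $\inf\{P_{\bar a'c'}(\bar x,y):\bar a',c'\text{ from }A_0,\ d(\bar a,\bar a')<t\}\leq0$.
\end{enumerate}
The left-hand sides are $\Inf\alpha$ formulas, by Lemma \ref{dictionary} and Corollary \ref{distance}. So the failure of each of these countably many requirements is $\Sigma_{\alpha+1}$, and $S$ is $\Pi_{\alpha+1}$.

To see that $A$ satisfies $S$, suppose $d(\bar x,g\bar a)<t$ for some $g\in\Aut(A)$. Then (S1) is clear, and $g(\bar ac)$ witnesses (S2). For (S3), approximate $g^{-1}(\bar xy)$ by tuples $\bar a'c'$ from $A_0$.

If a separable $B$ satisfies $S$, then $r(\bar a,\bar b)=P^B_{\bar a}(\bar b)$ is a back-and-forth function: given $r(\bar a,\bar b)<t\leq1$, apply (S1)--(S3) with a rational strictly between $r(\bar a,\bar b)$ and $t$. Since $r(\langle\rangle,\langle\rangle)=0$, Lemma \ref{baf} gives $A\cong B$.
\end{proof}

\section{A Robust Scott Rank at Every Ordinal}

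\subsection{Codes}

As in \cite{BDNT}, we code structures by dense sequences. For separable $B$, let $D(B)$ be the set of sequences with dense range. It is a dense $G_\delta$ subset of $B^\omega$. The \emph{code} of $b\in D(B)$ is
\[
c_B(b)=(\phi^B(b))_{\phi\text{ atomic}}.
\]
Let $X$ be the set of all codes of separable structures, with the topology of pointwise convergence, and let $\Iso(A)=c_A(D(A))$. Two sequences have the same code exactly when an isomorphism carries one to the other. For $G\subset B^n$, write $[G]=\{b\in B^\omega:b|n\in G\}$.

L\'opez-Escobar theorems for metric structures are proved in \cite{BDNT,CL}. We need a version that keeps track of levels. We obtain it by Vaught's method \cite{Vaught}, using category in $B^\omega$ as in \cite{BDNT}.

\begin{lemma}\label{vaught}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $U$ is an $n$-ary $\Sigma_\alpha$ property, then the set of codes $c_B(b)$ with $b|n\in U^B$ is $\bS_\alpha$ in $X$.
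\item If $E\subset X$ is $\bS_\alpha$, there are $n$-ary $\Sigma_\alpha$ properties $U_n$, for $n<\omega$, such that in every separable $B$ the sets $c_B^{-1}(E)$ and $\bigcup_n[U_n^B]$ differ by a meager set.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are by induction on $\alpha$.

(a) An existential quantifier in front of an open condition can be replaced by a union over tuples from $b$. For $\alpha=1$, use \eqref{normal}. For $\alpha>1$, use Corollary \ref{distance}(b) and the following observation: a tuple lies in $\ext V$ exactly when, for some $m$, no tuple from $b$ at distance less than $2^{-m}$ from it lies in $V$.

(b) For $\alpha=1$, $E$ is a countable union of open conditions on finitely many atomic formulas. For $\alpha>1$, the conclusion is preserved by countable unions. So we may assume that $X\setminus E$ is $\bS_\beta$ with $1\leq\beta<\alpha$. Let $U_n'$ be $\Sigma_\beta$ properties that work for $X\setminus E$, and put $O=\bigcup_n[U_n'^B]$. The projection of $O$ to the first $m$ coordinates is $V_m^B$, for a $\Sigma_\beta$ property $V_m$ independent of $B$. The complement of the open set $O$ differs by a nowhere dense set from its interior, which is $\bigcup_m[\ext V_m^B]$. Take $U_m=\ext V_m$.
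\end{proof}

\begin{corollary}\label{LE}
If $E\subset X$ is $\bS_\alpha$, then ``$c_B^{-1}(E)$ is nonmeager'' is expressed, for separable $B$, by a $\Sigma_\alpha$ statement. An isomorphism-invariant subset of $X$ is $\bS_\alpha$ if and only if it is defined by a $\Sigma_\alpha$ statement.
\end{corollary}

\begin{proof}
The statement is $\bigcup_n\exists\bar x\,U_n$. If $E$ is invariant, then $c_B^{-1}(E)$ is either empty or all of $D(B)$, so this statement defines $E$. The converse is Lemma \ref{vaught}(a).
\end{proof}

\subsection{Robustness}

An isomorphism from the structure coded by $p\in\Iso(A)$ onto $A$ is the same thing as a point of $c_A^{-1}(p)$. This motivates the following definition, in which one may think of $N$ as a set of Cauchy names of codes.

\begin{definition}
The structure $A$ is \emph{uniformly $\bD_\alpha$-categorical} if, for every $N\subset\omega^\omega$ and every continuous $f:N\to\Iso(A)$, there is a $\bS_\alpha$-measurable $s:N\to D(A)$ with $c_A\circ s=f$.
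\end{definition}

We use the selection theorem of Kuratowski and Ryll-Nardzewski \cite{KRN} in its original form. Let $\mathcal L$ be an algebra of subsets of a set $N$, and let $\mathcal L_\sigma$ be the family of countable unions of its members. Suppose that $\Phi$ assigns to each $y\in N$ a nonempty closed subset of a Polish space, and that $\{y:\Phi(y)\cap O\neq\emptyset\}\in\mathcal L_\sigma$ for all open $O$. Then $\Phi$ has a selector $s$ with $s^{-1}(O)\in\mathcal L_\sigma$ for all open $O$.

\begin{theorem}[Robustness]\label{robust}
Let $A$ be a separable structure, $\Omega$ a universal weak modulus, and $1\leq\alpha<\omega_1$. The following are equivalent:
\begin{enumerate}
\item $\SR^\Omega(A)\leq\alpha$;
\item every automorphism-invariant function $A^n\to\mathbb R$ that respects a modulus is given by an $\Inf\alpha$ formula, which may be chosen to respect that modulus;
\item the $\Sup\alpha$-type of every tuple of $A$ is supported;
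\item $A$ has a $\Sup{\alpha+1}$ Scott sentence, or equivalently an $(\Omega,\Sup{\alpha+1})$ Scott predicate;
\item $\Iso(A)$ is $\bP_{\alpha+1}$ in $X$;
\item $A$ is uniformly $\bD_\alpha$-categorical.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{atomic}, each of (1), (2) and (3) says that $A$ is $\alpha$-atomic. By Remark \ref{conventions} and Corollary \ref{LE}, each of (4) and (5) says that $A$ has a $\Pi_{\alpha+1}$ Scott sentence. Theorem \ref{sentence} gives (1)$\to$(4).

(4)$\to$(3): If some type were not supported, Theorem \ref{omit} would give a separable model of the Scott sentence omitting it. That model could not be isomorphic to $A$.

(1)$\to$(6): Let $G\subset A^n$ be open, and choose a $\Sigma_\alpha$ property $U$ with $U^A=\Aut(A)\cdot G$. Then
\[
c_A([G]\cap D(A))=\{c_A(a):a\in D(A),\ a|n\in U^A\},
\]
which is relatively $\bS_\alpha$ in $\Iso(A)$ by Lemma \ref{vaught}(a). Taking countable unions, we see that $c_A$ maps every open subset of the Polish space $D(A)$ to a relatively $\bS_\alpha$ set. Apply the selection theorem to $\Phi(y)=c_A^{-1}(f(y))$ and $\mathcal L=\bD_\alpha(N)$. Here $\mathcal L_\sigma=\bS_\alpha(N)$; for $\alpha=1$ this uses that $N$ is zero-dimensional.

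(6)$\to$(3): For an atomic $\phi$, the closed sets $\{a\in A^\omega:\phi^A(a)=t\}$ are pairwise disjoint. So they are nowhere dense for all but countably many $t$. Choose a countable dense set $T_\phi\subset\mathbb R$ of such $t$, and let
\[
Y=\{p\in\Iso(A):p(\phi)\notin T_\phi\text{ for all atomic }\phi\}.
\]
Then $c_A^{-1}(Y)$ is comeager. Moreover $Y$ is zero-dimensional, so it embeds in $\omega^\omega$. By (6), there is a $\bS_\alpha$-measurable $s:Y\to D(A)$ with $c_A\circ s=\mathrm{id}$.

Fix $\bar a\in A^n$ and $\e>0$, and let $G=\{\bar x:d(\bar x,\Orb(\bar a))<\e\}$. Choose a $\bS_\alpha$ set $E\subset X$ with $E\cap Y=s^{-1}([G])$. For $a\in c_A^{-1}(Y)$, the sequences $a$ and $s(c_A(a))$ differ by an automorphism, so $c_A(a)\in E$ if and only if $a\in[G]$. Thus the open set $O=\bigcup_m[U_m^A]$ given by Lemma \ref{vaught}(b) differs from $[G]$ by a meager set. It follows that $O$ is nonempty and contained in $[\overline G]$. The projection of $O$ to $A^n$ is then a nonempty $\Sigma_\alpha$ subset of $\overline G$. By \eqref{easy}, $\rho_\alpha(\bar a,\cdot)\leq\e$ on it.
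\end{proof}

For $\alpha\geq2$, the proof of (1)$\to$(6) also applies to $N=\Iso(A)$, so the isomorphisms can be chosen as a $\bS_\alpha$-measurable function of the codes themselves.

\section{Scott Complexity and Parameters}

Among statements, $\Sigma_\alpha$ and $\Pi_\alpha$ are contained in $\dS_\alpha$, which is contained in both $\Sigma_{\alpha+1}$ and $\Pi_{\alpha+1}$. The \emph{Scott complexity} of $A$ is the least of these classes in which $A$ has a Scott sentence. Theorem \ref{classification} shows that it always exists.

\subsection{A structure of complexity $\Sigma_2$}

Let $M$ be the set of continuous nondecreasing surjections $[0,1]\to[0,1]$, with the supremum metric. (This space is studied as a metric structure, for other purposes, in \cite{BY}.) For $0\leq p<1$, let
\[
M_p=\{f\in M:f(p)\leq1/2\},
\]
so that $M_0=M$. Fix a countable dense set $D\subset M_{1/2}$. We make $M$ into a structure with the binary operations $(f+g)/2$ and $\max(f,g)$, and the unary operations $f\mapsto h\circ f$ for $h\in D$. All of these are uniformly continuous, and each $M_p$ is a closed substructure.

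For $q\in M$, the map $f\mapsto f\circ q$ is an embedding of $M$ into itself. Taking $q$ to be a homeomorphism with $q(p)=1/2$, we see that $M_p\cong M_{1/2}$ for $0<p<1$. We also note that
\begin{equation}\label{chain}
\bigcup_{p<t<1}M_t\text{ is dense in }M_p.
\end{equation}
Indeed, if $k\in M_p$ and $k_0\in M$ vanishes at $p$, then $(1-\eta)k+\eta k_0$ is less than $1/2$ at $p$ for every $\eta\in(0,1)$.

\begin{proposition}\label{sigma2}
The structure $M_{1/2}$ has a $\Sigma_2$ Scott sentence and no $\Pi_2$ Scott sentence.
\end{proposition}

\begin{proof}
Call a sequence $(g_i)_{i<\omega}$ in $M$ \emph{normalized} if $\sum_i2^{-i-1}g_i=\mathrm{id}$. In that case $g_i$ is $2^{i+1}$-Lipschitz. So the normalized sequences form a compact subset of $M^\omega$, by the Arzel\`a--Ascoli theorem. Given any sequence $(f_i)$ in $M$, put $q=\sum_i2^{-i-1}f_i$. For $s\leq t$ we have $f_i(t)-f_i(s)\leq2^{i+1}(q(t)-q(s))$. Hence $f_i=g_i\circ q$ for a normalized sequence $(g_i)$, and atomic formulas have the same values at $(f_i)$ and at $(g_i)$.

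It follows that the atomic types of sequences in $M$ form a compact set. Its intersection with $X$ is the set of codes of structures that embed in $M$. By Corollary \ref{LE}, embeddability in $M$ is therefore expressed, for separable structures, by a $\Pi_1$ statement.

Next we show that every structure $B$ that embeds in $M$ is isomorphic to some $M_p$. By the first paragraph, we may assume that $B$ is a closed substructure of $M$ containing a normalized sequence. Being closed under midpoints and limits, $B$ is convex, and so $\mathrm{id}\in B$. Let $p\leq1/2$ be largest such that $B\subset M_p$, and let $p<t<1$. Choose $g\in B$ with $g(t)>1/2$. For small $\eta>0$, the function $f=(1-\eta)g+\eta\,\mathrm{id}$ is a homeomorphism in $B$ with $f(t)>1/2$. Given $k\in M_t$, put $h=k\circ f^{-1}$. Then $h(1/2)\leq k(t)\leq1/2$, so $h$ is a limit of members of $D$, and $k=h\circ f\in B$. Thus $M_t\subset B$ for all $t\in(p,1)$, and \eqref{chain} gives $B=M_p$.

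Now consider the $\Inf2$ sentence
\[
\sigma=\inf_f\sup_g d(f,\max(f,g)).
\]
In $M_{1/2}$ we have $\sigma\leq1/2$, because $g-\mathrm{id}\leq1/2$ for every $g\in M_{1/2}$. In $M_0$ we have $\sigma=1$, because $g$ may reach the value $1$ arbitrarily close to $0$. So ``$B$ embeds in $M$ and $\sigma^B<1$'' is a $\Sigma_2$ Scott sentence for $M_{1/2}$.

Finally, a $\Pi_2$ statement says that certain $\Sigma_1$ properties are dense, and $\Sigma_1$ properties persist in extensions. If such a statement holds in $M_{1/2}$, then it holds in every $M_t$ with $0<t<1$. These form a chain with dense union in $M_0$, so it holds in $M_0\not\cong M_{1/2}$.
\end{proof}

\subsection{The possible complexities}

The restrictions in the next proof follow the discrete arguments of \cite{Mil,AKM,AGHT}, with Theorem \ref{robust} in place of Montalb\'an's theorem. We also use the following existence result, which is part of the classification in \cite{AGHT}:
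\begin{enumerate}[label=($*$)]
\item Each of $\Pi_\alpha$ ($\alpha\geq2$), $\dS_\alpha$ ($\alpha\geq2$ a successor) and $\Sigma_\alpha$ ($\alpha\geq3$ a successor) is the classical Scott complexity of a countably infinite structure.
\end{enumerate}

\begin{theorem}\label{classification}
Every separable structure $A$ has a Scott complexity. The set $\Iso(A)$ belongs to the corresponding Borel class, and its complement does not. As the vocabulary varies, the complexities that occur are exactly
\[
\Pi_\alpha\ (\alpha\geq1),\qquad\dS_\alpha\ (\alpha\geq1\text{ a successor}),\qquad\Sigma_\alpha\ (\alpha\geq2\text{ a successor}).
\]
\end{theorem}

\begin{proof}
We begin with three restrictions.

(i) \emph{$A$ has no $\Sigma_1$ Scott sentence.} Give $A\times[0,1]$ the maximum metric. Interpret the other symbols through the projection to $A$, with functions taking values in $A\times\{0\}$. This extension of $A\cong A\times\{0\}$ has no isolated point, whereas the extension $(A\times\{0\})\cup\{(a,1)\}$ has one. Both satisfy every $\Sigma_1$ statement true in $A$.

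(ii) \emph{For limit $\alpha$, a $\Sigma_\alpha$ Scott sentence can be replaced by one of lower level, and a $\dS_\alpha$ Scott sentence by a $\Pi_\alpha$ one.} Indeed, a $\Sigma_\alpha$ statement is a union of statements of lower levels, and we may replace it by one of them that is true in $A$.

(iii) \emph{If $A$ has both a $\Sigma_{\beta+1}$ and a $\Pi_{\beta+1}$ Scott sentence, with $\beta\geq1$, then it has a $\dS_\beta$ one.} By Corollary \ref{distance}(b), $A$ has a Scott sentence $\exists\bar x\,\ext V$ with $V$ in $\Sigma_\beta$. By Theorem \ref{robust}, $A$ is $\beta$-atomic, so $\ext V^A=U^A$ for some $\Sigma_\beta$ property $U$. The $\dS_\beta$ statement ``$U\neq\emptyset$ and $U\cap V=\emptyset$'' is true in $A$. It implies $\exists\bar x\,\ext V$, since $U$ is open.

By Corollary \ref{rank-exists} and Theorem \ref{sentence}, there is a least $\alpha$ such that $A$ has a $\dS_\alpha$ Scott sentence. By (i)--(iii), $A$ does not have both a $\Sigma_\alpha$ and a $\Pi_\alpha$ Scott sentence. So the Scott complexity exists, and by (i) and (ii) it is in the list.

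If the complexity is $\Sigma_\alpha$ or $\Pi_\alpha$, the claim about $\Iso(A)$ follows from Corollary \ref{LE}. If it is $\dS_\alpha$, then $\Iso(A)$ is the intersection of a $\bS_\alpha$ and a $\bP_\alpha$ set. Suppose that also $\Iso(A)=E\cup F$, with $E$ in $\bS_\alpha$ and $F$ in $\bP_\alpha$. One of the statements ``$c_B^{-1}(E)$ is nonmeager'' and ``$c_B^{-1}(X\setminus F)$ is meager'' holds for $B=A$, and each implies $B\cong A$. By Corollary \ref{LE}, this gives a $\Sigma_\alpha$ or a $\Pi_\alpha$ Scott sentence, a contradiction.

It remains to realize the list. The one-point metric space has complexity $\Pi_1$. The space with two points at distance $1$ has complexity $\dS_1$; it has no $\Pi_1$ Scott sentence because $\Pi_1$ statements pass to substructures. Proposition \ref{sigma2} gives $\Sigma_2$.

For the other values, regard classical structures as metric structures in which $d$ and all predicates are $\{0,1\}$-valued. In these structures $\ext$ is complementation. So by Corollary \ref{distance}(b) and induction, the $\Sigma_\alpha$ properties restrict exactly to the classical $\Sigma_\alpha$ formulas. Being classical and infinite is a $\Pi_2$ statement, and each class in $(*)$ is closed under conjunction with $\Pi_2$ statements. Hence the structures in $(*)$ keep their complexities.
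\end{proof}

\subsection{Parameters}

Write $(A,\bar a)$ for the expansion of $A$ by constants. A subgroup of a Polish group is \emph{Polishable} if it carries a Polish group topology finer than the induced one. We use Hjorth's theorem \cite{Hj} that every uncountable abelian Polish group has Polishable subgroups of arbitrarily high Borel rank.

\begin{theorem}\label{parameters}
Let $1\leq\alpha<\omega_1$.
\begin{enumerate}[label=(\alph*)]
\item Some separable $A$ has no $\Sigma_{\alpha+2}$ Scott sentence, although $\SR(A,a)=1$ for every $a\in A$.
\item Some separable $A$ has a $\Sigma_{\alpha+2}$ Scott sentence, although $\SR(A,\bar a)>\alpha$ for every finite tuple $\bar a$, including the empty one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be a Polishable subgroup of the circle $\mathbb T\subset\mathbb C$ that is not $\bS_{\alpha+2}$. It is infinite, hence dense in $\mathbb T$. Fix an invariant metric $d_H\leq1$ for its Polish topology with $|x-y|\leq2d_H(x,y)$. This metric is complete, since $H$ is abelian and Polish. Fix a countable $d_H$-dense set $\Lambda\subset H$. Below, a complex-valued predicate stands for its real and imaginary parts.

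(a) For $u\in\mathbb T$, let $A_u$ be $(H,d_H)$ with the functions $x\mapsto\gamma x$, for $\gamma\in\Lambda$, and the predicate $R(x)=ux$. The range of $R$ is $uH$. If $u\in H$, then $x\mapsto ux$ is an isomorphism $A_u\to A_1$. So $A_u\cong A_1$ if and only if $u\in H$. The code of a fixed dense sequence in $A_u$ depends continuously on $u$, so $\Iso(A_1)$ is not $\bS_{\alpha+2}$. On the other hand, the values of closed terms are dense in $(A_1,a)$, so all open sets of tuples are $\Sigma_1$ there.

(b) We first build a structure of rank $1$ whose rank increases when any point is named. Let $B=\omega\times H\times\mathbb T^\omega$. For $v=(n,x,z)$ and $v'=(n',x',z')$, let $D_\gamma(v,v')$ be $d_H(\gamma x,x')$ if $n=n'$, and $1$ otherwise. Give $B$ the metric
\[
\max\Big(D_1(v,v'),\ \sup_k2^{-k-1}|z_k-z_k'|\Big).
\]
Its predicates, all Lipschitz, are the $D_\gamma$ for $\gamma\in\Lambda$ and, for each $k<\omega$, the indicator $N_k(v)$ of $n=k$ together with
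\[
Y_k(v)=N_k(v)\,z_k/x,\qquad Z_k(v,v')=z_k/z_k'.
\]
We call $n$ the \emph{index} of $v$. The group $H^\omega$ acts on $B$ by automorphisms, via $g(n,x,z)=(n,g_nx,gz)$.

Suppose that the atomic types of tuples $\bar b^j$ converge to that of a nonempty tuple $\bar b$. We find $g^j\in H^\omega$ with $g^j\bar b^j\to\bar b$. Because of the $N_k$, corresponding entries eventually have the same index.
\begin{itemize}
\item If $k$ is the index of an entry of $\bar b$, fix one such entry, and choose $g^j_k$ so that its $H$-coordinates in $g^j\bar b^j$ and in $\bar b$ agree. The $D_\gamma$ then force the $H$-coordinates of all entries of index $k$ to converge. The predicates $Y_k$ and $Z_k$ force the $k$th circle coordinates of all entries to converge.
\item For any other $k$, use the density of $H$ in $\mathbb T$ to make the $k$th circle coordinate of the first entry converge. The predicate $Z_k$ takes care of the other entries.
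\end{itemize}
It follows that every invariant open set is a union of open conditions on finitely many atomic formulas. So $\SR(B)=1$, and $\Iso(B)$ is $\bP_2$.

By $(*)$, there is a countable classical structure $C$ with a $\Sigma_{\alpha+2}$ Scott sentence and no $\Pi_{\alpha+1}$ one. Replacing functions by their graphs preserves this, so we take $C$ relational. Let $A=C\times B$, with the maximum metric. Its predicates are those of the two factors and their metrics $e_1,e_2$, pulled back along the projections.

A structure in this vocabulary is a product of this kind exactly when the following hold: $e_1$ and $e_2$ are pseudometrics with $d=\max(e_1,e_2)$; each predicate respects its modulus for the appropriate $e_i$; and
\[
\sup_{x,y}\inf_z\max(e_1(x,z),e_2(y,z))=0.
\]
This is a $\Pi_2$ statement. On the codes of its models, the codes of the two factors vary continuously. So $\Iso(A)$ is $\bS_{\alpha+2}$, and $A$ has a $\Sigma_{\alpha+2}$ Scott sentence by Corollary \ref{LE}. The map $C'\mapsto C'\times B$ induces a continuous reduction of $\Iso(C)$ to $\Iso(A)$, so $\SR(A)>\alpha$ by Theorem \ref{robust}.

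Finally, let $\bar a$ be nonempty, and choose $k$ that is not the index of any of its entries. For $u\in\mathbb T$, obtain $\bar a_u$ by multiplying the $k$th circle coordinate of every entry by $u$. If $u\in H$, then an element of $H^\omega$ carries $\bar a$ to $\bar a_u$. Conversely, the set
\[
\{Y_k(v)Z_k(a_0,v):v\in A,\ N_k(v)=1\}
\]
is an isomorphism invariant of $(A,\bar a)$, and it is the $H$-coset of the $k$th circle coordinate of $a_0$. So $(A,\bar a_u)\cong(A,\bar a)$ if and only if $u\in H$. Thus $H$ is a continuous preimage of $\Iso(A,\bar a)$, which therefore is not $\bP_{\alpha+1}$. By Theorem \ref{robust}, $\SR(A,\bar a)>\alpha$.
\end{proof}

\end{document}
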